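\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\renewcommand\div{\operatorname{div}}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\RT}{\mathcal{RT}}
\newcommand{\Th}{\mathcal T_h}
\newcommand{\bv}{\bm v}
\newcommand{\bu}{\bm u}
\newcommand{\bt}{\bm\tau}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Taylor--Hood elements on general cubical meshes:\\ stability and the sharp dependence on the degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Taylor--Hood pair $\QQ_k$--$\QQ_{k-1}$, $k\ge2$, on shape-regular meshes of multilinear images of the $n$-cube. We prove that it is inf-sup stable uniformly in both the mesh size and the degree, in every dimension and with no smallness condition on the distortion, provided that each cell touching the boundary meets it in exactly one facet. On an arbitrary mesh the same holds once each remaining boundary cell is split into $2n+1$ cells. Without splitting, the inf-sup constant is at most $Ck^{-(\delta-1)/2}$, where $\delta$ is a combinatorial invariant of the mesh at the boundary, and it stays away from zero as $k\to\infty$ if and only if $\delta=1$. Under a mild combinatorial condition this rate is exact on general quadrilateral meshes, and in any dimension when the remaining boundary cells are parallelepipeds. On Cartesian meshes we also obtain uniform stability of a conforming, divergence-free subpair.
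\end{abstract}

\section{Introduction}

Cubical meshes carry a rich supply of finite elements for incompressible flow. Conforming, divergence-free pairs come from tensor products of one-dimensional complexes \cite{BFS,NS}. Gillette, Hu and Zhang \cite{GHZ} obtain smaller, non-conforming Stokes complexes by reducing the standard cubical de Rham complexes. These constructions make essential use of a rectangular grid. On an unstructured quadrilateral or hexahedral mesh the cells are multilinear images of a cube, their Jacobians are not constant, and their faces need not be flat.

A standard choice on such meshes is the Taylor--Hood pair, with continuous velocities of degree $k$ and continuous pressures of degree $k-1$ in each reference variable. Its reliability is governed by the constant
\begin{equation}\label{beta}
\beta=\inf_{q\in M_h}\ \sup_{\bv\in V_h}\frac{(\div\bv,q)}{|\bv|_1\,\|q\|}.
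\end{equation}
Two basic questions are whether $\beta$ is bounded below on distorted hexahedra, and how it depends on $k$.

For fixed $k$, the theory begins with Bercovier and Pironneau \cite{BP} and Verf\"urth \cite{Ve}. Brezzi and Falk \cite{BF} treat all degrees on rectangles, Stenberg \cite{St90} treats general quadrilaterals, and Boffi \cite{Bo} treats tetrahedra; see also \cite{St87} for the macroelement technique in three dimensions. The closest work to ours is that of Zulehner \cite{Zu}, which covers all $k$ and is restricted to parallelepipeds in three dimensions. The obstacle is algebraic. The usual argument evaluates $(\bv,\nabla q)$ by Gauss--Lobatto quadrature, and on a general hexahedron the degree of the integrand is too high by one.

The dependence on $k$ is better understood for discontinuous pressures. On affine meshes the pair $\QQ_k$--$\QQ_{k-2}$ has a constant of order $k^{-(n-1)/2}$, and uniform bounds are known for smaller pressure spaces \cite{BM,SS}. In two dimensions, Ainsworth and Coggins \cite{AC} construct a uniformly stable alternative to Taylor--Hood with continuous pressures, and Ainsworth and Parker \cite{AP} prove uniform stability of divergence-free elements on triangles. We know of no earlier determination of the order in $k$ of \eqref{beta}.

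In this paper we show that neither the distortion nor the degree causes any loss, except possibly in the cells that touch $\partial\Omega$ in something other than a single facet. We call these \emph{ridge cells}. In a typical mesh of a polyhedron they line the edges of the domain, and a mesh wrapped in a boundary layer has none. Our main result (Theorem~\ref{thm:main}) is that on every shape-regular mesh and for every $k\ge2$,
\begin{equation}\label{main}
\|q\|\le C\sup_{\bv\in V_h}\frac{(\div\bv,q)}{|\bv|_1}+C\Big(\sum_{K\text{ ridge}}\|q-\bar q\|_K^2\Big)^{1/2},\qquad q\in M_h,
\end{equation}
where $\bar q$ is the cellwise mean and $C$ is independent of $h$ and $k$. Thus the unmodified Taylor--Hood pair is uniformly $hp$-stable on meshes without ridge cells. On any other mesh it becomes so after each ridge cell is split into $2n+1$ cells, a step that leaves all other cells unchanged (Theorem~\ref{thm:split}).

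The last term of \eqref{main} cannot be dropped in general. We attach to the mesh an integer $\delta\in\{1,\dots,n\}$, its \emph{depth}, and prove that $\beta\le Ck^{-(\delta-1)/2}$ always. We prove the matching lower bound for large $k$ whenever $\delta=1$. Under a mild combinatorial condition we prove it for all $k$ if $n=2$ or the ridge cells are parallelepipeds (Theorem~\ref{thm:sharp}). For example, on uniform grids $\beta$ has exact order $k^{-1/2}$ in a square and $k^{-1}$ in a cube.

Our approach is to map the Raviart--Thomas space of the reference cube by the Jacobian matrix alone, omitting the determinant in the Piola transform. The resulting fields lie in the Taylor--Hood velocity space on every multilinear cell, and they can be paired with $\nabla q$ to give a pointwise sum of squares. No quadrature is then needed outside the ridge cells. For high degree we add a right inverse of the divergence on the cube, bounded uniformly in $k$, and an almost orthogonal splitting of the pressure by subcells.

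Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:tools} develops the two tools on the reference cube. Sections~\ref{sec:fixed} and~\ref{sec:uniform} prove stability for fixed and for arbitrary degree. Section~\ref{sec:sharp} determines the dependence on the degree, Section~\ref{sec:divfree} treats the divergence-free subpair, and Section~\ref{sec:conclusion} records what remains open.

\section{Notation and background}\label{sec:notation}

Let $I=[-1,1]$, $\square=I^n$ with $n\ge2$, and $b(t)=1-t^2$. Throughout, $k\ge2$ and $p=k-1$. We write $\PP_r$ for the polynomials of degree at most $r$ on $I$, and $\QQ_r$ for their tensor products. A ring, as in $\mathring\QQ_r$, indicates zero boundary values. The Raviart--Thomas space $\RT_k$, which is $\QQ_k^-\Lambda^{n-1}$ in the notation of \cite{GHZ}, consists of the fields $\bm\psi$ on $\square$ such that $\psi_i$ has degree at most $k$ in $\xi_i$ and at most $k-1$ in the other variables. We often use Markov's inequality $\|u'\|_I\le Cr^2\|u\|_I$ for $u\in\PP_r$. Here $\|\cdot\|_D$ is the $L^2(D)$ norm. We omit $D$ when it is clear from the context.

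\paragraph{Meshes.}
Let $\Omega\subset\mathbb R^n$ be a bounded Lipschitz domain. A mesh $\Th$ is a finite family of cells $K=F_K(\square)$ with union $\overline\Omega$, where $F_K\in[\QQ_1]^n$ and
\begin{equation}\label{shape}
\sigma^{-1}h_K|\xi-\xi'|\le|F_K(\xi)-F_K(\xi')|\le\sigma h_K|\xi-\xi'|,\qquad h_K=\operatorname{diam}K.
\end{equation}
The constant $\sigma$ is arbitrary. The \emph{subcells} of $K$ are the images of the closed faces of $\square$ of dimensions $0,\dots,n$, and the \emph{facets} are those of dimension $n-1$. Two distinct cells are disjoint or meet in a common proper subcell, on which their parametrizations agree up to a symmetry of the cube. Each subcell $f$ therefore has its own coordinates, defined up to order and sign, which we call its \emph{directions}. We let $\omega_f$ be the union of the cells containing $f$. These cells are bounded in number and comparable in size.

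We write $A\lesssim B$ if $A\le CB$, where $C$ depends only on $n$, $\sigma$ and the norm $\gamma_\Omega$ of a right inverse of $\div:[H_0^1(\Omega)]^n\to L^2_0(\Omega)$. The symbols $\approx$ and $O(\cdot)$ are used in the same sense.

A cell is an \emph{inner cell} if it does not meet $\partial\Omega$, a \emph{layer cell} if its intersection with $\partial\Omega$ is exactly one of its facets, and a \emph{ridge cell} otherwise. A subcell is \emph{interior} if it is not contained in $\partial\Omega$. The \emph{depths} of a subcell and of the mesh are
\[
\delta(f)=\min\{\dim g-\dim f:\ g\supset f\text{ is an interior subcell}\},\qquad \delta=\max_f\delta(f).
\]
For $n=3$, we have $\delta=1$ exactly when each boundary vertex lies on an interior edge and each boundary edge lies on an interior face. A Cartesian mesh of a box has $\delta=n$. Every subcell of an inner or layer cell has depth at most one, so
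\begin{equation}\label{deep}
\text{all cells containing a subcell of depth at least two are ridge cells.}
\end{equation}

We identify functions on $K$ with their pullbacks to $\square$. The symbol $\partial_i$ means $\partial/\partial\xi_i$, whereas $\nabla$ and $\div$ refer to the physical variables. Put $\bt_i=\partial_iF_K$ and $J=|\det DF_K|$. Then $J\approx h_K^n$, the first two derivatives of $\log J$ are $O(1)$, and
\[
\|u\|_K\approx h_K^{n/2}\|u\|_\square,\qquad |\psi\bt_i|_{1,K}\lesssim h_K^{n/2}\|\psi\|_{1,\square}.
\]
For $\bv=DF_K\bm\psi=\sum_i\psi_i\bt_i$, the chain rule and the Piola identity give
\begin{equation}\label{push}
\bv\cdot\nabla q=\sum_i\psi_i\,\partial_iq,\qquad
\div\bv=\frac1J\sum_i\partial_i(J\psi_i).
\end{equation}
The vector $\bt_i$ is independent of $\xi_i$ and affine in each other variable. Hence
\begin{equation}\label{inclusion}
DF_K\,\RT_k\subset[\QQ_k]^n .
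\end{equation}

\paragraph{The Taylor--Hood pair.}
The spaces in \eqref{beta} are
\[
V_h=\{\bv\in[H^1_0(\Omega)]^n:\bv|_K\in[\QQ_k]^n\},\qquad
M_h=\{q\in C(\overline\Omega)\cap L^2_0(\Omega):q|_K\in\QQ_p\}.
\]
For a union of cells $\omega$, let $S_\omega(q)$ be the supremum of $(\div\bv,q)/|\bv|_1$ over the nonzero $\bv\in V_h$ supported in $\omega$, and let $S=S_{\overline\Omega}$. For a family of such sets with bounded overlap,
\begin{equation}\label{overlap}
\sum_\omega S_\omega(q)^2\lesssim S(q)^2 .
\end{equation}
To see this, normalize the maximizers by $|\bv_\omega|_1=S_\omega(q)$ and add them.

We recall two standard reductions, the first due to Verf\"urth \cite{Ve}; see also \cite{BBF}.

\begin{lemma}\label{lem:reduce}
Let $q\in M_h$, and let $\bar q$ be its cellwise mean. Then
\begin{align}
\|q\|&\lesssim S(q)+\Big(\sum_Kh_K^2\|\nabla q\|_K^2\Big)^{1/2},\label{verf}\\
\|q\|&\lesssim S(q)+\|q-\bar q\|\qquad\text{if }k\ge3.\label{means}
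\end{align}
\end{lemma}
\begin{proof}
Take $\bu\in[H_0^1(\Omega)]^n$ with $\div\bu=q$ and $|\bu|_1\lesssim\|q\|$. Its piecewise $\QQ_1$ Cl\'ement interpolant $\bu_h\in V_h$ satisfies
\[
|\bu_h|_1^2+\sum_Kh_K^{-2}\|\bu-\bu_h\|_K^2\lesssim|\bu|_1^2 .
\]
The identity $\|q\|^2=(\div\bu_h,q)-(\bu-\bu_h,\nabla q)$ gives \eqref{verf}.

On an interior facet $\{\xi_j=1\}$ of $K$, the field $\bt_j\prod_{i\ne j}b(\xi_i)$ has degree at most three in each variable, and its flux is $\int J\prod_{i\ne j} b(\xi_i)\approx h_K^n$. Extend it to the two adjacent cells with the factor $(1+\xi_j)/2$. Add multiples of these fields to $\bu_h$ so that the result $\bv$ has the same facet fluxes as $\bu$. The scaled trace inequality gives $|\bv|_1\lesssim\|q\|$. Therefore
\[
\|\bar q\|^2=(\div\bv,\bar q)\lesssim\|q\|\big(S(q)+\|q-\bar q\|\big),
\]
and \eqref{means} follows from $\|q\|^2=\|\bar q\|^2+\|q-\bar q\|^2$.
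\end{proof}

\section{Two constructions on the reference cube}\label{sec:tools}

In this section $k\ge4$. We first invert the divergence on pressures that vanish on $\partial\square$, and then split a general pressure into such a bubble and parts attached to the proper faces.

\subsection{A right inverse of the divergence}

Let $X=\PP_{k}\cap H^2_0(I)=b^2\PP_{k-4}$. Choose a basis $(e_a)_{a\ge1}$ of $X$ that is orthonormal in $L^2(I)$ and has mutually orthogonal second derivatives, and define $\lambda_a>0$ by $\|e_a''\|=\lambda_a^2$. The next lemma says that this basis also diagonalizes the $H^1$ norm up to constants. It is a form of the interpolation property of polynomial spaces of Bernardi, Dauge and Maday \cite{BDM}. We include a proof.

\begin{lemma}\label{lem:basis}
For $U=\sum_ac_ae_a$ we have $\|U'\|^2\approx\sum_a\lambda_a^2c_a^2$.
\end{lemma}
\begin{proof}
For $s>0$, let $\mathsf K(s)^2$ be the infimum of $\|U-W\|^2+s^4\|W''\|^2$ over $W\in H_0^2(I)$, and let $\mathsf K_X(s)^2$ be the infimum over $W\in X$. Since $[L^2,H^2_0]_{1/2}=H^1_0$ with equivalent norms \cite[Ch.~1, Theorem~11.6]{LM}, we have $\int_0^\infty s^{-3}\mathsf K(s)^2ds\approx\|U'\|^2$. A direct computation gives
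\[
\int_0^\infty s^{-3}\mathsf K_X(s)^2ds=\sum_ac_a^2\int_0^\infty\frac{s\lambda_a^4}{1+s^4\lambda_a^4}\,ds=\frac\pi4\sum_a\lambda_a^2c_a^2 .
\]
As $\mathsf K\le\mathsf K_X$, it remains to prove $\mathsf K_X\lesssim\mathsf K$. For $s\ge1/4$ this follows from $\mathsf K_X(s)\le\|U\|\lesssim\|U-W\|+\|W''\|$.

Let $s<1/4$. Fix $\theta\in C_c^\infty(-\frac12,\frac12)$ with integral one, and put $y_r=(1-r)t+r\zeta$. For $W\in L^2(I)$ and $w=W/b^2$, define
\[
A_sW(t)=b(t)^2\int\theta(\zeta)\,\big[2w(y_s)-w(y_{2s})\big]\,d\zeta .
\]
Then $A_sX\subset X$. For $0\le r\le1/2$ and $|\zeta|\le1/2$ we have $\partial y_r/\partial t\ge1/2$, and $b(y_r)\ge(b(t)+r)/2$ by concavity. Moreover $|(b^2)^{(2-j)}|\lesssim b^j$ for $j=0,1,2$. Each $t$-derivative of the integral can be moved onto $\theta$ at the cost of a factor $O(s^{-1})$. Since $b^js^{-j}(b+s)^{-2}\le s^{-2}$ for $j=0,1,2$, we obtain
\begin{equation}\label{A1}
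\|A_sW\|+s^2\|(A_sW)''\|\lesssim\|W\|.
\end{equation}
If $W\in H_0^2(I)$, Hardy's inequality gives $\|w\|+\|bw'\|+\|b^2w''\|\lesssim\|W''\|$. We now leave the derivatives on $w$, and also use
\[
|w(t)-2w(y_s)+w(y_{2s})|\lesssim s\int_0^{2s}|w''(y_r)|\,dr .
\]
Together with $b(t)\le2b(y_r)$, this yields
\begin{equation}\label{A2}
\|W-A_sW\|+s^2\|(A_sW)''\|\lesssim s^2\|W''\|.
\end{equation}
Apply \eqref{A1} to $U-W$ and \eqref{A2} to $W$. The competitor $A_sU\in X$ then gives $\mathsf K_X(s)\lesssim\|U-W\|+s^2\|W''\|$.
\end{proof}

\begin{lemma}\label{lem:cube}
If $\rho\in\mathring\QQ_p$ and $\int_\square\rho\,d\xi=0$, there is $\bm\psi\in\RT_k\cap[H^1_0(\square)]^n$ with $\sum_i\partial_i\psi_i=\rho$ and $\|\bm\psi\|_{1,\square}\lesssim\|\rho\|_\square$.
\end{lemma}
\begin{proof}
For $a\ge1$ put $\Phi_a=e_a/\lambda_a$ and $\phi_a=\Phi_a'$. These $\phi_a$ form a basis of the functions in $\mathring\PP_p$ with zero mean. Complete it by $\phi_0=b$, and put $\lambda_0=1$. Poincar\'e's inequality gives $\lambda_a\ge\pi/2>\lambda_0$ for $a\ge1$. By Lemma~\ref{lem:basis} and the choice of the $e_a$,
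\[
\Big\|\sum_{a\ge0}c_a\phi_a\Big\|^2\approx\sum c_a^2,\qquad
\Big\|\sum_{a\ge0}c_a\phi_a'\Big\|^2\lesssim\sum\lambda_a^2c_a^2,\qquad
\Big\|\sum_{a\ge1}c_a\Phi_a\Big\|^2=\sum\frac{c_a^2}{\lambda_a^{2}}.
\]
These bounds pass to tensor products, one variable at a time.

Write $\rho=\sum_\alpha c_\alpha\prod_j\phi_{\alpha_j}(\xi_j)$. The mean condition says $c_0=0$. For $\alpha\ne0$, let $i(\alpha)$ be the first index $i$ that maximizes $\lambda_{\alpha_i}$, so that $\alpha_{i(\alpha)}\ge1$. Set
\[
\psi_i=\sum_{i(\alpha)=i}c_\alpha\,\Phi_{\alpha_i}(\xi_i)\prod_{j\ne i}\phi_{\alpha_j}(\xi_j).
\]
This field has the required degrees, boundary values and divergence. For all $i$ and $j$,
\[
\|\partial_j\psi_i\|_\square^2\lesssim\sum_{i(\alpha)=i}c_\alpha^2\,\lambda_{\alpha_j}^2/\lambda_{\alpha_i}^2\le\sum_\alpha c_\alpha^2\lesssim\|\rho\|_\square^2 .\qedhere
\]
\end{proof}

\subsection{Splitting by subcells}

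Let $L_m$ be the Legendre polynomial with $L_m(1)=1$. We use the classical identities $\|L_m\|^2=2/(2m+1)$, $\|L_m'\|^2=2L_m'(1)=m(m+1)$, and
\begin{equation}\label{CD}
Z_M:=\sum_{m\le M}(2m+1)L_m=L_M'+L_{M+1}'=(M+1)\frac{L_M-L_{M+1}}{1-t}.
\end{equation}
For $u\in\PP_M$ we have $\int_IZ_Mu=2u(1)$. In particular $|u(\pm1)|\lesssim p\|u\|$ on $\PP_p$. Define
\[
\ell=\frac{L_p'}{p(p+1)}+\frac{L_{p+1}'}{(p+1)(p+2)},\qquad\ell_\pm(t)=\ell(\pm t).
\]
This is the lifting of an endpoint value with least $L^2$ norm, familiar from domain decomposition \cite{PW}.

\begin{lemma}\label{lem:lift}
We have $\ell(1)=1$, $\ell(-1)=0$, $\ell\perp\mathring\PP_p$, $\|\ell\|\approx p^{-1}$, and
\begin{equation}\label{local}
\|\ell-(p+1)^{-2}Z_M\|+\|(1-t)\ell\|\lesssim p^{-1/2}\|\ell\|,\qquad p\le M\le p+n.
\end{equation}
Moreover, there is $N\in\mathring\PP_k$ with $N'-\ell\in\mathring\PP_p$, $\|N\|\lesssim p^{-2}\|\ell\|$ and $\|N'\|\lesssim\|\ell\|$.
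\end{lemma}
\begin{proof}
The endpoint values and $\|\ell\|^2=2/(p(p+2))$ follow from the identities above and parity. Orthogonality follows by integration by parts. The same identities give $\|\ell-(p+1)^{-2}Z_p\|\lesssim p^{-2}$, and \eqref{CD} gives $\|Z_M-Z_p\|+\|(1-t)Z_p\|\lesssim p^{1/2}$. This proves \eqref{local}.

Let $r=2\lfloor(p+2)/4\rfloor$ and $y=(1-T_r)/(r^2(1-t))$, where $T_r$ is the Chebyshev polynomial. Then $y(1)=1$, $y(-1)=0$ and $0\le y\le\min\{1,2/(r^2(1-t))\}$. Take $N=(t-1)y^2$. Its degree is $2r-1\le k$, and $N(\pm1)=N'(-1)=0$, $N'(1)=1$. The pointwise bound gives $\|N\|\lesssim p^{-3}$, and Markov's inequality bounds $N'$.
\end{proof}

The decomposition $\PP_p=\mathring\PP_p\oplus\mathbb R\ell_+\oplus\mathbb R\ell_-$ induces on each cell a decomposition $\QQ_p=\bigoplus_{f\subset K}W_f$ over the subcells of $K$. If the coordinates are chosen so that $f=\{\xi_j=1,\ j>m\}$, then
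\begin{equation}\label{Wf}
W_f=\Big\{\mu(\xi_1,\dots,\xi_m)\prod_{j>m}\ell(\xi_j):\ \mu\in\mathring\QQ_p(f)\Big\},
\end{equation}
where $\mu$ is a number if $m=0$. Let $\pi_f$ be the corresponding projection. The factor $\mu$ of $\pi_fu$ is the projection of $u|_f$ onto $\mathring\QQ_p(f)$, orthogonal in the reference coordinates. For continuous $u$ it is therefore the same in all cells containing $f$.

\begin{lemma}\label{lem:split}
We have $\|\pi_fu\|_K\lesssim\|u\|_K$ for $u\in\QQ_p$, and $\|\pi_f1\|_K\lesssim p^{-1}\|1\|_K$ if $f\ne K$. If $f\ne f'$, then
\begin{equation}\label{orth}
|(u,u')_K|\lesssim p^{-1/2}\|u\|_K\|u'\|_K,\qquad u\in W_f,\ u'\in W_{f'}.
\end{equation}
\end{lemma}
\begin{proof}
The first two claims follow from $|u(\pm1)|\lesssim p\|u\|$ and $\|\ell\|\lesssim p^{-1}$ by tensor products. For a Lipschitz weight $w$ on $I$ and $\phi\in\mathring\PP_p$, \eqref{local} gives
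\[
\Big|\int_I w\ell\phi\Big|=\Big|\int_I(w-w(1))\ell\phi\Big|\lesssim p^{-1/2}\|w'\|_\infty\|\ell\|\|\phi\|.
\]
Writing $2=(1-t)+(1+t)$, we also get $\int_I|\ell_+\ell_-|\lesssim p^{-1/2}\|\ell\|^2$. In some variable, $u$ and $u'$ belong to different summands of $\PP_p$. Apply these bounds in that variable with $w=J$, and the Cauchy--Schwarz inequality in the others.
\end{proof}

\section{Stability for a fixed degree}\label{sec:fixed}

In this section only, the constants may also depend on $k$. For $q\in M_h$, define on each cell
\[
\bm G_i=b(\xi_i)\,\partial_iq\;\bt_i,\qquad i=1,\dots,n.
\]
These are cubical counterparts of the tangential edge fields used on simplices in \cite{BP,Bo}.

\begin{lemma}\label{lem:G}
We have $\bm G_i\in[\QQ_k]^n$ and $\bm G_i\cdot\nabla q=b(\xi_i)(\partial_iq)^2$. On a subcell $g$ of $K$, the field $\bm G_i$ vanishes unless $\xi_i$ is a direction of $g$. In that case it is determined by $q|_g$ and this direction, independently of $K$.
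\end{lemma}
\begin{proof}
The first two claims are \eqref{inclusion} and \eqref{push}. If $\xi_i$ is not a direction of $g$, then $b(\xi_i)=0$ on $g$. Otherwise $\partial_iq$ and $\bt_i$ are derivatives along $g$, and reversing $\xi_i$ changes the sign of both.
\end{proof}

Thus $\sum_i\bm G_i$ is a continuous piecewise $\QQ_k$ field on any mesh, and it remains to impose the boundary condition. We measure the distortion of the ridge cells by
\[
\eta=\max_{K\text{ ridge}}\ \max_{\xi\in\square}h_K^{-1}|DF_K(\xi)-DF_K(0)|\quad\text{if }n\ge3,
\]
and put $\eta=0$ if $n=2$ or there are no ridge cells.

\begin{theorem}\label{thm:fixed}
Fix $k\ge2$. Then \eqref{main} holds on every mesh with $C=C(n,\sigma,\gamma_\Omega,k)$. Moreover, there is $\eta_0=\eta_0(n,\sigma,k)>0$ such that $\beta\ge c(n,\sigma,\gamma_\Omega,k)>0$ whenever each ridge cell has an interior vertex and $\eta\le\eta_0$.
\end{theorem}
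\begin{proof}
On a layer cell, write the boundary facet as $\{\xi_\nu=1\}$. Put
\[
E_K=h_K\|\nabla q\|_K,\qquad E^2=\sum_KE_K^2,\qquad R^2=\sum_{K\text{ ridge}}E_K^2,\qquad D^2=\sum_{K\text{ layer}}\|\partial_\nu q\|_K^2 .
\]
We specify velocities by their values at the Gauss--Lobatto nodes, $k+1$ in each direction. Let $[\bv]_K=h_K^{n/2-1}\max_a|\bv(a)|$, where $a$ runs over the nodes of $K$. By scaling, $|\bv|_{1,K}\lesssim[\bv]_K$ and $|(\bv,\nabla q)_K|\lesssim[\bv]_KE_K$.

\emph{Step 1: the derivative across the layer.} Let $\bv_1=\bm G_\nu$ at the nodes of each layer cell, and $\bv_1=0$ at all other nodes. To see that this is consistent, let $g$ be the smallest subcell containing a node of a layer cell. Then $\xi_\nu$ is a direction of $g$ exactly when $g\cap\partial\Omega$ is a facet of $g$, and it is then the direction transverse to that facet. This description involves only $g$. By Lemma~\ref{lem:G}, $\bv_1$ is well defined, vanishes on $\partial\Omega$ and on inner cells, and equals $\bm G_\nu$ on layer cells. Since $\sum_K[\bv_1]_K^2\lesssim D^2$, we obtain
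\begin{equation}\label{step1}
cD^2+\sum_{K\text{ ridge}}(\bv_1,\nabla q)_K\le(\bv_1,\nabla q)\le CS(q)D .
\end{equation}
In particular $D\lesssim S(q)+R$.

\emph{Step 2: the full gradient.} Let $\chi$ be the continuous piecewise $\QQ_1$ function equal to one at interior vertices and zero at boundary vertices. Let $\bv_2\in V_h$ be the nodal interpolant of $\chi\sum_i\bm G_i$. Then $[\bv_2]_K\lesssim E_K$. On an inner cell $\chi=1$, so $(\bv_2,\nabla q)_K\ge cE_K^2$ by Lemma~\ref{lem:G} and equivalence of norms.

On a layer cell $\chi=(1-\xi_\nu)/2$. Write $q=q_0+q_1$, where $q_0$ is independent of $\xi_\nu$ and $q_1=0$ at $\xi_\nu=-1$. Then $h_K\|\nabla q_1\|_K\lesssim\|\partial_\nu q\|_K$. The field $\chi\sum_i\bm G_i$ formed from $q_0$ has degree at most $2\le k$ in $\xi_\nu$, so it equals its interpolant. Its pairing with $\nabla q_0$ is
\[
\sum_i\int_K\chi\,b(\xi_i)(\partial_iq_0)^2\,dx\ge c\,h_K^2\|\nabla q_0\|_K^2 .
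\]
The terms of $(\bv_2,\nabla q)_K$ involving $q_1$ are $O(E_K\|\partial_\nu q\|_K)$. Hence $(\bv_2,\nabla q)_K\ge cE_K^2-C\|\partial_\nu q\|_K^2$, and summation gives
\begin{equation}\label{step2}
c(E^2-R^2)+\sum_{K\text{ ridge}}(\bv_2,\nabla q)_K\le CS(q)E+CD^2 .
\end{equation}
With Step 1 this yields $E\lesssim S(q)+R$. Now \eqref{main} follows from \eqref{verf} and the inverse inequality $E_K\lesssim\|q-\bar q\|_K$.

\emph{Step 3: the ridge cells.} Here we use the classical quadrature argument \cite{BF,St90,Zu}. Up to sign, $J\nabla q$ is the cofactor matrix of $DF_K$ applied to the reference gradient of $q$. It lies in $[\QQ_{k-1}]^n$ if $n=2$ or if $DF_K$ is constant. The Gauss--Lobatto rule has weights $\varrho_a>0$ and is exact on $\QQ_{2k-1}$. Comparing with $DF_K(0)$ when $n\ge3$, we find on a ridge cell
\[
(\bv,\nabla q)_K=\sum_a\varrho_aJ(a)\,\bv(a)\cdot\nabla q(a)+O(\eta[\bv]_KE_K).
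\]
For $\bv=\bv_1$ every term of the sum is nonnegative, so \eqref{step1} gives $D\lesssim S(q)+\eta E$.

For $\bv=\bv_2$, choose coordinates so that $(-1,\dots,-1)$ is an interior vertex. Then $\chi\ge\prod_j(1-\xi_j)/2$. The sum therefore controls $\partial_iq$ on a grid with $k-1$ points in direction $i$ and $k$ points in each other direction. This grid is unisolvent for $\partial_iq$, so the sum is at least $cE_K^2$. Now \eqref{step2} gives $E^2\lesssim S(q)E+S(q)^2+(\eta+\eta^2)E^2$. For small $\eta$ we get $E\lesssim S(q)$, and \eqref{verf} finishes the proof.
\end{proof}

\section{Stability uniformly in the degree}\label{sec:uniform}

From now on all constants are again independent of $k$. We write $\eps_k$ for any quantity that depends only on $n$, $\sigma$, $\gamma_\Omega$ and $k$ and tends to zero as $k\to\infty$.

\subsection{Local estimates}

In this subsection $k\ge4$. We first carry Lemma~\ref{lem:cube} over to a distorted cell.

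\begin{lemma}\label{lem:cell}
For each cell $K$ and $\rho\in\mathring\QQ_p$ there is $\bv\in[\mathring\QQ_k]^n$ such that
\[
|\bv|_{1,K}\lesssim\|\rho\|_K,\qquad\|\div\bv-(\rho-\bar\rho)\|_K\le\eps_k\|\rho\|_K .
\]
\end{lemma}
\begin{proof}
We may assume $h_K=1$, $F_K(0)=0$ and $\|\rho\|_K=1$. Then $F_K$ ranges over a compact set of maps satisfying \eqref{shape}. Let $B=\prod_ib(\xi_i)$, and choose $c$ so that $\int_\square(\rho-cB)\,d\xi=0$. Apply Lemma~\ref{lem:cube} to $\rho-cB$ and put $\bv'=DF_K\bm\psi$. By \eqref{inclusion} and \eqref{push}, $\bv'\in[\mathring\QQ_k]^n$ and
\[
g:=\rho-\div\bv'=cB-\sum_i\psi_i\,\partial_i\log J .
\]
Thus $\|g\|_{1,\square}\lesssim1$ and $\bar g=\bar\rho$.

Let $\mathcal B:L_0^2(\square)\to[H_0^1(\square)]^n$ be a fixed bounded right inverse of the reference divergence. By \eqref{push}, the field
\begin{equation}\label{piola}
\bv''=J^{-1}DF_K\,\mathcal B\big(J(g-\bar g)\big)
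\end{equation}
satisfies $\div\bv''=g-\bar g$. It depends continuously on $F_K$ and on $g\in L^2(\square)$. By Rellich's theorem, all such fields lie in one compact subset of $[H^1_0(\square)]^n$, independent of $k$. The spaces $\mathring\QQ_k$ increase and their union is dense in $H_0^1(\square)$. Hence $\bv''$ is within $\eps_k$ of an element of $[\mathring\QQ_k]^n$. Add this element to $\bv'$.
\end{proof}

Fix $q\in M_h$. On each cell $K$ put $z_K=\pi_K(q-\bar q)$, and $z_f=\pi_fq$ for the proper subcells $f$. Let $x_f=\|z_f\|_{\omega_f}$. Since the factor $\mu$ in \eqref{Wf} is shared, $x_f\approx\|z_f\|_K\lesssim\|q\|_K$ for \emph{every} cell $K\supset f$. This is where the continuity of the pressure enters. By Lemma~\ref{lem:split},
\begin{gather}
q-\bar q=\sum_{f\subset K}z_f+r_K\quad\text{on }K,\qquad\|r_K\|_K\le\eps_k\|q\|_K,\label{sum}\\
|(q-\bar q-z_f,u)_K|\le\eps_k\|q\|_K\|u\|_K,\qquad u\in W_f.\label{test}
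\end{gather}

We use the following way of building velocities. Let $g$ be an interior subcell of dimension $m'\ge1$, let $\xi_i$ be one of its directions, and let $\varphi$ be a polynomial in its coordinates that vanishes on $\partial g$. On each cell $K\supset g$, extend the coordinates of $g$ so that $g=\{\xi_j=1,\ j>m'\}$, and set
\begin{equation}\label{field}
\bv=\psi\bt_i,\qquad\psi=\varphi\prod_{j>m'}\ell(\xi_j).
\end{equation}
Put $\bv=0$ on all other cells. This field vanishes on each subcell that does not contain $g$, and in particular on $\partial\Omega$. On a subcell containing $g$ it is given by the same formula in the coordinates of that subcell. Hence it is continuous. Also $\int_K\div\bv=0$ for each $K$ by \eqref{push}, because $\psi=0$ at $\xi_i=\pm1$.

Write $f'\prec f$ if $f'\subset\omega_f$ and either $\dim f'>\dim f$, or $\dim f'=\dim f$ and $\delta(f')<\delta(f)$. We seek estimates of the form
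\begin{equation}\label{tri}
x_f\lesssim y_f+\eps_k\|q\|_{\omega_f}+\sum_{f'\prec f}x_{f'} .
\end{equation}

\begin{lemma}\label{lem:shallow}
If $\delta(f)\le1$, then \eqref{tri} holds with $y_f=S_{\omega_f}(q)$.
\end{lemma}
\begin{proof}
If $f=K$ is a cell, apply Lemma~\ref{lem:cell} with $\rho=z_K$. By \eqref{test},
\[
(\div\bv,q)=(\div\bv,q-\bar q)_K=x_K^2+O(\eps_kx_K\|q\|_K),
\]
and $|\bv|_1\lesssim x_K$. This gives the claim.

Let $m=\dim f<n$. There is an interior subcell $g\supset f$ of dimension $m+1$. Write $f$ as its face $\{\xi_{m+1}=1\}$, let $\mu$ be the factor of $z_f$, and use \eqref{field} with $i=m+1$ and $\varphi=\mu N(\xi_{m+1})$. Then $\bv\in V_h$ by \eqref{inclusion}. Lemma~\ref{lem:lift} gives $\|\psi\|_\square\lesssim p^{-2}\|z_f\|_\square$, so $|\bv|_1\lesssim x_f$ by Markov's inequality. On a cell $K\supset g$,
\[
\div\bv=z_f+u+\psi\,\partial_{m+1}\log J,\qquad u=\mu\,(N'-\ell)(\xi_{m+1})\prod_{j>m+1}\ell(\xi_j).
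\]
Here $u\in W_g$ and $\|u\|_K\lesssim x_f$, and the last term has norm $O(p^{-2}x_f)$. Pair with $q-\bar q$ and use \eqref{test}:
\[
(\div\bv,q)_K\ge\|z_f\|_K^2-Cx_fx_g-\eps_kx_f\|q\|_K .
\]
Summing over $K\supset g$ proves \eqref{tri}.
\end{proof}

\begin{lemma}\label{lem:sum}
Suppose that \eqref{tri} holds, with some numbers $y_f$, for all $f$ with $\delta(f)\ge2$. There is $k_0=k_0(n,\sigma,\gamma_\Omega)$ such that, for $k\ge k_0$,
\[
\|q\|\lesssim S(q)+\Big(\sum_{\delta(f)\ge2}y_f^2\Big)^{1/2}.
\]
\end{lemma}
\begin{proof}
Denote the right side by $Y$. By Lemma~\ref{lem:shallow}, \eqref{tri} holds for every subcell. Group the subcells by dimension and depth into at most $(n+1)^2$ classes, ordered by decreasing dimension and then by increasing depth. Square \eqref{tri} and sum over one class at a time. Bounded overlap and \eqref{overlap} give $(\sum_fx_f^2)^{1/2}\lesssim Y+\eps_k\|q\|$. By \eqref{sum} and \eqref{means}, $\|q\|\lesssim Y+\eps_k\|q\|$. The last term is absorbed for large $k$.
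\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
For every $n\ge2$, every mesh satisfying \eqref{shape} and every $k\ge2$, the estimate \eqref{main} holds with $C=C(n,\sigma,\gamma_\Omega)$. In particular, on meshes without ridge cells the Taylor--Hood pair satisfies $\beta\ge c(n,\sigma,\gamma_\Omega)>0$.
\end{theorem}
\begin{proof}
Let $k\ge4$. If $\delta(f)\ge2$, then $f$ is a proper subcell of a ridge cell $K$, by \eqref{deep}. On $K$ we have $z_f=\pi_f(q-\bar q)+\bar q\,\pi_f1$. By Lemma~\ref{lem:split}, \eqref{tri} holds with $y_f=\|q-\bar q\|_K$. Lemma~\ref{lem:sum} gives \eqref{main} for $k\ge k_0$, and Theorem~\ref{thm:fixed} covers the finitely many remaining degrees.
\end{proof}

Ridge cells can be dealt with locally. For $0<\vartheta\le1/2$, we \emph{split} a cell $K$ into the core $F_K((1-\vartheta)\square)$ and one cell for each facet of $\square$, parametrized by
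\begin{equation}\label{shell}
(\xi,s)\longmapsto(1-s)F_K(\xi)+sF_K((1-\vartheta)\xi),\qquad\xi\text{ in the facet},\quad 0\le s\le1.
\end{equation}
All $2n+1$ maps are multilinear, and the facets of $K$ are not subdivided.

\begin{theorem}\label{thm:split}
There is $\vartheta=\vartheta(n,\sigma)$ such that splitting the ridge cells of any mesh gives a mesh on which $\beta\ge c(n,\sigma,\gamma_\Omega)>0$ for all $k\ge2$.
\end{theorem}
\begin{proof}
Define $H$ on $\square$ as $F_K$ on $(1-\vartheta)\square$, and by the value \eqref{shell} at the point $(1-s\vartheta)\xi$. Along each ray, $H$ interpolates $F_K$ linearly on an interval of length $O(\vartheta)$. So $H-F_K$ is continuous, vanishes on $\partial\square$, and has derivatives $O(\vartheta h_K)$. For small $\vartheta$, the map $H$ satisfies \eqref{shape} with $2\sigma$, and $H(\square)=K$ because $H=F_K$ on $\partial\square$. The new cells are the images under $H$ of a fixed subdivision of $\square$. They therefore form a mesh whose shape constant depends only on $n$ and $\sigma$.

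Regard a split cell $K$ as a domain, meshed by its $2n+1$ pieces. This mesh has no ridge cells, and $\gamma_K\lesssim1$ by \eqref{piola}. Theorem~\ref{thm:main} on $K$ gives $\inf_{c\in\mathbb R}\|q-c\|_K\lesssim S_K(q)$. Every ridge cell of the new mesh of $\Omega$ lies in such a $K$. By \eqref{overlap}, the last term of \eqref{main} for the new mesh is $O(S(q))$.
\end{proof}

\begin{remark}
By Brezzi's theory \cite{BBF}, the Taylor--Hood approximation of the Stokes problem is quasi-optimal in $H^1\times L^2$ on meshes without ridge cells and on the split meshes, with a constant independent of $h$ and $k$. The meshes need not be quasi-uniform, so shape-regular geometric grading is allowed.
\end{remark}

\section{The sharp dependence on the degree}\label{sec:sharp}

We now leave the ridge cells as they are. For the lower bounds we use the condition
\begin{itemize}
\item[(H)] Every interior subcell has an interior vertex.
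\end{itemize}
It holds for any mesh after one uniform refinement.

\begin{lemma}\label{lem:deep}
Assume {\rm(H)} and $k\ge4$, and let $d=\delta(f)\ge2$. If $n=2$, or if all cells containing $f$ are parallelepipeds, then \eqref{tri} holds with $y_f=k^{(d-1)/2}S_{\omega_f}(q)$.
\end{lemma}
\begin{proof}
Let $m=\dim f$, and let $g\supset f$ be an interior subcell of dimension $m+d$. Write $f$ as its face $\{\xi_{m+1}=\dots=\xi_{m+d}=1\}$. By (H), $g$ has an interior vertex. By the minimality of $d$, this vertex has $\xi_{m+1}=\dots=\xi_{m+d}=-1$. Consequently, every face obtained from $f$ by reversing some of these $d$ coordinates has depth less than $d$.

Let $\mu$ be the factor of $z_f$, and put $\tilde\ell=\ell_++(-1)^k\ell_-$. Then $\tilde\ell-L_k\in\mathring\PP_k$ and $\|\tilde\ell-L_k\|\lesssim p^{1/2}\|\ell\|$.

\emph{Parallelepipeds.} Use \eqref{field} with $i=m+1$ and
\[
\varphi=\mu\,N(\xi_{m+1})\prod_{j=m+2}^{m+d}(\tilde\ell-L_k)(\xi_j).
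\]
Since $\bt_{m+1}$ is constant, $\bv\in V_h$. Markov's inequality gives $|\bv|_1\lesssim p^{(d-1)/2}x_f$. Since $J$ is constant, $\div\bv=\partial_{m+1}\psi$, and all terms containing $L_k$ are orthogonal to $q-\bar q$. Drop these terms, and expand $\tilde\ell$ and $N'=\ell+(N'-\ell)$. What remains is $z_f$ plus a bounded number of terms of norm $O(x_f)$. Each of these lies in a space $W_{f'}$, where $f'$ either has dimension $m+1$ or is one of the reversed faces above. In both cases $f'\prec f$. Now \eqref{test} gives the claim, as in Lemma~\ref{lem:shallow}.

\emph{Quadrilaterals.} If $n=2$, then $d=2$, $g$ is a cell $K$, and $f$ is its vertex $(1,1)$. All other subcells $f'$ of $K$ satisfy $f'\prec f$. Let $\bm t$ be the constant value of $\bt_1$ on $\{\xi_2=1\}$, and set
\[
\bv=\mu N(\xi_1)(\tilde\ell-L_k)(\xi_2)\,\bm t,\qquad\tilde\psi=\mu N(\xi_1)\tilde\ell(\xi_2).
\]
Then $\bv\in[\mathring\QQ_k]^2$ and $|\bv|_1\lesssim p^{1/2}x_f$. Because $J\nabla q\in[\QQ_p]^2$, the term with $L_k$ again drops out:
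\begin{equation}\label{drop}
(\div\bv,q)=-(\tilde\psi\bm t,\nabla(q-\bar q))_K .
\end{equation}
We have $\|\tilde\psi\|_K\lesssim p^{-2}x_f$, so Markov's inequality gives $|(\tilde\psi\bm t,\nabla u)_K|\lesssim x_f\|u\|_K$ for $u\in\QQ_p$.

Next, $|\bm t-\bt_1|\lesssim h_K(1-\xi_2)$. By \eqref{local} and Markov's inequality applied to $(1-\xi_2)z_f$, we have $\|(1-\xi_2)\partial_iz_f\|_K\lesssim p^{3/2}x_f$. Integration by parts in $\xi_1$ and \eqref{orth} therefore give
\[
-(\tilde\psi\bm t,\nabla z_f)_K=-(\tilde\psi,\partial_1z_f)_K+O(p^{-1/2}x_f^2)=\|z_f\|_K^2+O(p^{-1/2}x_f^2).
\]
Insert \eqref{sum} in \eqref{drop} and use $x_f\lesssim\|q\|_K$ to obtain \eqref{tri}.
\end{proof}

\begin{theorem}\label{thm:sharp}
Let $\Th$ be a mesh of depth $\delta$.
\begin{enumerate}
\item[\rm(i)] For all $k\ge2$, $\beta\lesssim k^{-(\delta-1)/2}$.
\item[\rm(ii)] If $\delta=1$, then $\beta\approx1$ for all $k\ge k_0(n,\sigma,\gamma_\Omega)$.
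\item[\rm(iii)] Assume {\rm(H)}, and that either $n=2$ or the ridge cells are parallelepipeds. Then
\[
\beta\approx k^{-(\delta-1)/2}\qquad\text{for all }k\ge2 .
\]
\end{enumerate}
In particular, on any mesh, $\liminf_{k\to\infty}\beta>0$ if and only if $\delta=1$.
\end{theorem}
\begin{proof}
(i) Since $\beta\le1$, we may assume that $\delta\ge2$ and that $k$ is large. Choose $f$ with $\delta(f)=\delta$, and let $m=\dim f$. For some $\mu\ne0$, define $z$ by \eqref{Wf} on the cells containing $f$, and by zero elsewhere. As for \eqref{field}, $z$ is continuous. Lemma~\ref{lem:split} gives $|(z,1)_K|\lesssim p^{-1/2}\|z\|_K\|1\|_K$. Subtracting the mean over $\Omega$ thus gives $q\in M_h$ with $\|q\|\ge\|z\|/2$.

Let $\bv\in V_h$ and $K\supset f$. The cofactors of $DF_K$ have degree at most $n-1$ in each variable, so $P=J\div\bv$ lies in $\QQ_M$ with $M=p+n$. In
\[
(\div\bv,z)_K=\int_\square P\,\mu\prod_{j>m}\ell(\xi_j)\,d\xi,
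\]
write each factor as $\ell=(p+1)^{-2}Z_M+e$ and expand. By \eqref{local}, a term with at least $\delta-1$ factors $e$ is $O(p^{-(\delta-1)/2}\|z\|_K\|\div\bv\|_K)$.

In any other term, integration against the factors $Z_M$ restricts $P$ to a subcell $g\supset f$ with $\dim g\le m+\delta-2$. By the definition of depth, $g$ lies in $\partial\Omega$, and so does every subcell of one higher dimension containing $g$. Hence all derivatives $\partial_i\bv$ vanish on $g$, and the term is zero. Summing over $K$ gives $S(q)\lesssim p^{-(\delta-1)/2}\|q\|$.

(ii) There are no subcells of depth two or more, so Lemma~\ref{lem:sum} gives $\|q\|\lesssim S(q)$.

(iii) By \eqref{deep}, Lemma~\ref{lem:deep} applies to every subcell of depth at least two. Lemma~\ref{lem:sum} and \eqref{overlap} give $\|q\|\lesssim k^{(\delta-1)/2}S(q)$ for $k\ge k_0$. For $k<k_0$, apply the second part of Theorem~\ref{thm:fixed}: here $\eta=0$, and each cell has an interior vertex by (H).
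\end{proof}

\begin{remark}
On quadrilateral meshes satisfying {\rm(H)} there are exactly two cases. If some cell has two adjacent boundary edges, then $\beta\approx k^{-1/2}$. Otherwise $\beta\approx1$.
\end{remark}

\section{A divergence-free subpair on Cartesian meshes}\label{sec:divfree}

Let $\Omega$ be a box with a Cartesian mesh satisfying \eqref{shape}, and let $\Sigma$ be the union of the $(n-2)$-dimensional faces of $\Omega$. Consider the tensor product pair, of the type studied in \cite{BFS,NS},
\begin{align*}
V_h^\circ&=\{\bv\in V_h:\ \bv|_K\in\RT_k,\ \partial v_j/\partial x_j\in C(\overline\Omega)\text{ for each }j\},\\
M_h^\circ&=\{q\in M_h:\ q=0\text{ on }\Sigma\}.
\end{align*}
The gradient of $\bv\in V_h$ vanishes on $\Sigma$. Hence $\div V_h^\circ\subset M_h^\circ$, and this pair conserves mass pointwise.

\begin{theorem}\label{thm:divfree}
Let $k\ge4$. For each $q\in M_h^\circ$ there is $\bv\in V_h^\circ$ with $\div\bv=q$ and $|\bv|_1\lesssim\|q\|$, uniformly in $h$ and $k$.
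\end{theorem}
\begin{proof}
Repeat the construction in the proof of \eqref{means}, replacing the factor $(1+t)/2$ by the Hermite cubic $(2+3t-t^3)/4$ in both the vertex functions and the facet fields. The vertex functions still form a partition of unity, so the estimates are unchanged. We obtain $\bv_0\in V_h^\circ$ with $|\bv_0|_1\lesssim\|q\|$ such that $\rho=q-\div\bv_0\in M_h^\circ$ has zero mean on each cell.

Split $\rho=\sum_f\rho_f$ as in \eqref{Wf}, with $N'$ in place of $\ell$. This splitting is bounded in $L^2$ because $\|N'\|\lesssim p^{-1}$. Each $\rho_f$ is continuous and is determined by $\rho|_f$, so $\rho_f=0$ for $f\subset\Sigma$. Since $\int_IN'=0$, each $\rho_f$ with $\dim f<n$ has zero mean on every cell. The cell components $\rho_K$ therefore have zero mean too, and Lemma~\ref{lem:cube} provides their preimages.

Let $f\not\subset\Sigma$ with $\dim f<n$. If $f\subset\partial\Omega$, let $x_j$ be normal to the unique facet of $\Omega$ containing $f$. Otherwise let $x_j$ be any coordinate that is constant on $f$. Each cell containing $f$ contains exactly one subcell $g$ that extends $f$ in the direction $x_j$, and $g$ is interior. For each such $g$, take the field in the proof of Lemma~\ref{lem:shallow}, with $N'$ in place of $\ell$. The sum of these fields is parallel to the $x_j$-axis, has divergence $\rho_f$, and has $H^1$ seminorm $O(\|\rho_f\|)$. It lies in $V_h^\circ$ because $\rho_f$ is continuous. Add all these fields to $\bv_0$ and use bounded overlap.
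\end{proof}

\section{Conclusions and future directions}\label{sec:conclusion}

On every multilinear cell, the Taylor--Hood velocity space contains the image of the Raviart--Thomas space under the Jacobian matrix. This lets the last map of the cubical de Rham complex control the pressure, however distorted the cell is. Together with a degree-independent right inverse on the cube, it gives stability uniformly in $h$ and $k$ up to a term supported on the ridge cells. Decay of $\beta$ with the degree occurs exactly when the mesh has a boundary subcell of depth at least two, and splitting the ridge cells removes it.

One case is left open. For $n\ge3$, if strongly distorted ridge cells are left unsplit, we have \eqref{main} and the upper bound of Theorem~\ref{thm:sharp}, but we obtain a lower bound for $\beta$ only when $\delta=1$ and $k\ge k_0$. We do not know whether the hypothesis on their shape can be removed from Theorem~\ref{thm:sharp}(iii).

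Serendipity velocities and isoparametric maps of higher degree also call for new ideas, since \eqref{inclusion} fails for both. It would be of interest to know whether the reduced complexes of \cite{GHZ} have uniformly stable analogues on general hexahedral meshes.

\end{document}
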